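# Homological stability for automorphism groups of right-angled Artin groups along FI-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rational homology of the automorphism and outer automorphism groups of right-angled Artin groups stabilises along every finitely generated FI-graph. The main step is a degree theorem which holds for all graphs, with a bound independent of the graph. We also exhibit one family for which stability fails modulo every prime.

## 1 Introduction and statement of results

Let $\Gamma$ be a finite simplicial graph, and let $A_\Gamma$ be its right-angled Artin group, i.e. the group generated by the vertices of $\Gamma$ subject to the relations that adjacent vertices commute. The groups $\mathrm{Out}(A_\Gamma)$ include $\mathrm{GL}_n(\mathbb Z)$ and $\mathrm{Out}(\mathbb F_n)$, and Charney and Vogtmann [CV] asked to what extent the properties common to these two families are shared by the others.

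One such property is homological stability. It holds for $\mathrm{GL}_n(\mathbb Z)$ by Maazen [Ma], and for $\mathrm{Aut}(\mathbb F_n)$ and $\mathrm{Out}(\mathbb F_n)$ by Hatcher and Vogtmann [Ha, HV1, HV2]. Gandini and Wahl [GW] proved it for $\mathrm{Aut}(A\times B^n)$, where $A$ and $B$ are any right-angled Artin groups. For $\mathrm{Aut}(B^{*n})$ it was proved by Collinet, Djament and Griffin [CDG] when $B$ has no infinite cyclic free factor, and by Hatcher and Wahl [HW] for certain 3-manifold groups $B$. In all of these results, the graph grows by joins or by disjoint unions.

There are many other ways for a graph to grow symmetrically. Following Ramos and White [RW], an *FI-graph* is a functor $S\mapsto\Gamma_S$ from finite sets and injections to finite graphs and graph homomorphisms. It is *finitely generated* if, for some $k$, every vertex comes from a set with at most $k$ elements. We write $\Gamma_n$ for the value on $\{1,\dots,n\}$. Gluing $n$ copies of a graph along a full subgraph gives an example, for which $A_{\Gamma_n}$ is an iterated amalgam $B*_C\cdots*_CB$. Crown, Kneser and Johnson graphs are further examples, and the class is closed under joins, disjoint unions, products and line graphs. It is natural to ask along which of these families the homology stabilises. Rationally, it does so along all of them.

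Write $\mathrm{Aut}^0(A_\Gamma)$ for the finite-index normal subgroup generated by inversions, transvections and partial conjugations, and $\mathrm{Out}^0(A_\Gamma)$ for its image in $\mathrm{Out}(A_\Gamma)$.

**Theorem A.** *Let $\Gamma_\bullet$ be a finitely generated FI-graph, and let $i\geq0$.*

1. *The dimensions of $H_i(\mathrm{Aut}(A_{\Gamma_n});\mathbb Q)$ and $H_i(\mathrm{Out}(A_{\Gamma_n});\mathbb Q)$ are independent of $n$ for large $n$.*
2. *The $\Sigma_n$-representations $H_i(\mathrm{Aut}^0(A_{\Gamma_n});\mathbb Q)$ and $H_i(\mathrm{Out}^0(A_{\Gamma_n});\mathbb Q)$ are uniformly multiplicity stable in the sense of Church and Farb [CF]. In particular, their dimensions are eventually polynomial in $n$.*

In general there is no evident homomorphism $\mathrm{Aut}(A_{\Gamma_n})\to\mathrm{Aut}(A_{\Gamma_{n+1}})$, so the usual stability arguments do not apply. We show instead that the homology is computed by a single chain complex whose differential depends polynomially on $n$, in the manner of Deligne's interpolation of representations of symmetric groups [De]. This method gives no explicit stable range.

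The complex comes from a result about a single graph. For a set $W$ of vertices, let $A_W\leq A_\Gamma$ be the subgroup it generates. Let $\mathrm{Aut}_W$ consist of those elements of $\mathrm{Aut}^0(A_\Gamma)$ which map $A_W$ onto itself and conjugate each vertex outside $W$ by an element of $A_W$.

**Theorem B.** *For every graph $\Gamma$ and every $i\geq0$, the map*
$$\operatorname*{hocolim}_{|W|\leq4(i+1)}B\mathrm{Aut}_W\longrightarrow B\mathrm{Aut}^0(A_\Gamma)$$
*is an isomorphism on homology in degrees $\leq i$, with any local coefficients. The same holds for $\mathrm{Out}^0(A_\Gamma)$, with $\mathrm{Aut}_W$ replaced by its quotient by the conjugations by elements of $A_W$.*

This plays the role of the degree theorem of Hatcher and Vogtmann [HV1]. We prove it by induction along the subnormal series of Day and Wade [DW], which Brück [Br] used in a similar way to study coset complexes of parabolic subgroups. Approaching stability one layer of a series at a time is a technique of Szymik [Sz] and Zeman [Ze]. Here the length of the series is unbounded, so we work with a property that passes through extensions without any loss in the constant.

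Unlike the results for joins and disjoint unions quoted above, Theorem A has no integral version.

**Theorem C.** *There is a finitely generated FI-graph such that the torsion subgroup of $H_3(\mathrm{Out}(A_{\Gamma_n});\mathbb Z)$ has unbounded order. For every prime $p$, the dimension of $H_i(\mathrm{Out}(A_{\Gamma_n});\mathbb Z/p)$ is not eventually constant, where $i=1$ if $p=2$ and $i=3$ otherwise.*

**Outline of paper.** Section 2 introduces sparse cubes of groups and gives criteria for recognising them. In Section 3 we show that automorphism groups of free abelian groups and of free products give sparse cubes. Section 4 extends this to right-angled Artin groups and deduces Theorem B. Theorems A and C are proved in Sections 5 and 6.

### 1.1 Notation

We write $[n]=\{1,\dots,n\}$, $\Sigma_n$ for the symmetric group, and $\mathbb F_n$ or $\mathbb F(X)$ for a free group. Sets of vertices are identified with the full subgraphs they span. The link and star of a vertex are $\mathrm{lk}(v)$ and $\mathrm{st}(v)$, and $u\leq v$ means $\mathrm{lk}(u)\subset\mathrm{st}(v)$; this is a preorder. Cohen–Macaulay is meant in the homotopical sense.

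## 2 Sparse cubes of groups

### 2.1 Modules over cubes

Let $V$ be a finite set. A *cube of groups* $G$ is a functor $W\mapsto G_W$ on the poset of subsets of $V$. A *$G$-module* $M$ consists of $G_W$-modules $M_W$ with functorial, equivariant transition maps. For $U\subset V$, let $P(U)$ be the module with value $\mathbb ZG_W$ if $U\subset W$, and $0$ otherwise. Since $\mathrm{Hom}(P(U),M)=M_U$, the $P(U)$ are projective generators.

**Definition 2.1.** A complex of $G$-modules is *sparse* if it is quasi-isomorphic to a non-negatively graded complex whose term in degree $q$ is a direct sum of modules $P(U)$ with $|U|\leq4q$. It is *sparse up to degree $k$* if this bound is only required for $q\leq k$. The cube $G$ is sparse if the constant module $\mathbb Z$ is.

By projectivity, sparse complexes are closed under extensions and mapping cones. Hence a non-negatively graded complex $C$ is sparse if all the shifted modules $C_p[p]$ are, or if all the $H_p(C)[p]$ are.

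**Example 2.2.** Take a right-angled Artin group and label each generator by a subset of $V$ with at most two elements. Let $N_W$ be generated by those generators whose labels lie in $W$. We call $N$ an *Artin cube*. A $q$-cell of the Salvetti complex is present for $N_W$ exactly when $W$ contains a certain set of size at most $2q$. The cellular chains of the universal covers therefore show that $N$ is sparse. The $q$-cells also form a basis of $H_q(N_W)$.

**Lemma 2.3.** *Let $1\to N\to G\to Q\to1$ be an extension of cubes of groups.*

1. *If $N$ and $Q$ are sparse, then so is $G$.*
2. *If $N$ is an Artin cube and $G$ is sparse, then so is $Q$.*

*Proof.* (1) Induce a sparse resolution of $\mathbb Z$ from $N$ to $G$, and replace its values by zero on the sets not containing $U$. This resolves the $Q$-module $P(U)$ by $G$-modules $P(U\cup U')$, with $|U'|\leq4q$ in degree $q$. So $P(U)[p]$ is sparse over $G$ if $|U|\leq4p$. Apply this to the terms of a sparse resolution over $Q$.

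(2) The $N$-coinvariants of a sparse resolution over $G$ form a sparse complex $C$ over $Q$, with homology $H_*(N)$. The module $\mathbb Z$ is the cone of $\tau_{\geq1}C\to C$. Suppose that $\mathbb Z$ has a resolution $R$ over $Q$ which is sparse up to degree $k$; this is clear for $k=0$. With the diagonal action, $P(U)\otimes H_q(N)$ is a sum of modules $P(U\cup U')$ with $|U'|\leq2q$, by Example 2.2. The resolution $R\otimes H_q(N)$ shows that $H_q(N)[q]$ is sparse up to degree $k+1$ for all $q\geq1$. So is $\tau_{\geq1}C$, and hence so is $\mathbb Z$. The new resolution uses $R$ only in lower degrees, so repeating the construction gives a sparse resolution. ∎

### 2.2 Coset complexes

Let $H$ be a cube of subgroups of a group $H_U$, indexed by the subsets of a finite set $U$. Let $L(H)$ be the chain complex
$$L_q(H)=\bigoplus_{J\subset U,\ |J|=q}\mathbb Z[H_U/H_{U\setminus J}],$$
whose differential is the alternating sum of the projections. It computes the homology of the pair $(BH_U,\operatorname{hocolim}_{J\subsetneq U}BH_J)$ with coefficients in $\mathbb ZH_U$. We say that $H$ is *$c$-acyclic* if $H_q(L(H))=0$ whenever $|U|>cq$. The next lemma is analogous to the description of generators and syzygies by FI-homology [CE].

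**Lemma 2.4.** *Let $G$ be a cube of subgroups indexed by $V$. If its restriction to the subsets of $U$ is $4$-acyclic for every $U\subset V$, then $G$ is sparse.*

*Proof.* For a module $M$, let $L(U;M)$ be the complex with terms $\bigoplus_{|J|=q}\mathbb ZG_U\otimes_{G_{U\setminus J}}M_{U\setminus J}$. This is exact in $M$, and it is acyclic for $M=P(U')$ with $U'\neq U$.

Suppose that a sparse resolution has been constructed in degrees less than $q$, with last kernel $Z$. For $|U|>4q$, dimension shifting gives $H_0L(U;Z)\cong H_qL(U;\mathbb Z)=0$. Thus $Z_U$ is generated by elements coming from proper subsets of $U$. Hence $Z$ is generated on sets of size at most $4q$, and the resolution can be continued. ∎

Now consider subgroups $H_s$ of a group which depend monotonically on $s\in\{0,\dots,k\}^U$. We call $s(j)$ the *state* of $j$. A *face of step $\ell$* is a cube obtained by letting the states of some elements vary in $\{\ell-1,\ell\}$ while fixing the states of the others.

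**Lemma 2.5.** *If every face of step $\ell$ is $c_\ell$-acyclic, for $1\leq\ell\leq k$, then the cube indexed by $\{0,k\}^U$ is $(c_1+\dots+c_k)$-acyclic.*

*Proof.* Form all cosets in the largest group; induction to it does not affect the vanishing of homology. The cone of a composite is an iterated extension of the cones of its factors. Apply this in each coordinate. If the outer cube has homology in degree $q$, we obtain a partition $U=U_1\sqcup\dots\sqcup U_k$ such that the cube in which the elements of $U_\ell$ have states in $\{\ell-1,\ell\}$ has homology in degree $q$.

For each $\ell$, the complex of this cube is filtered by non-negative shifts of the complexes of its faces in the directions $U_\ell$. One of these faces has homology in a degree at most $q$, so $|U_\ell|\leq c_\ell q$. ∎

We have two sources of acyclic faces.

**Lemma 2.6.** *Suppose that $H$ is an Artin cube whose labels have at most one element, or that $H_J=(\prod_{j\in J}K_j)\rtimes H_\emptyset$ for some groups $K_j$ with $H_\emptyset$-actions. Then the pair $(BH_U,\operatorname{hocolim}_{J\subsetneq U}BH_J)$ has no homology below degree $|U|$, with any local coefficients. In particular, $H$ is $1$-acyclic.*

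*Proof.* In the first case, a relative cell of the Salvetti complex involves a generator with label $\{j\}$ for every $j\in U$. In the second case, the pair fibres over $BH_\emptyset$. Its fibre is the product of the connected spaces $BK_j$ relative to their fat wedge, which has no relative cells below dimension $|U|$. ∎

For a simplicial complex $X$, let $X^U$ be the complex whose simplices are the bijections from a non-empty subset of $U$ to the vertex set of a simplex of $X$.

**Lemma 2.7.** *If $X$ is Cohen–Macaulay of dimension at least $|U|-1$, and $|U|>2q$, then $X^U$ is $(q-1)$-connected.*

*Proof.* Consider the projection $X^U\to X$ on $q$-skeleta. The preimage of a closed $p$-simplex is the $(p+1)\times|U|$ chessboard complex. This is $p$-dimensional and $(p-1)$-connected, since $|U|\geq2p+1$ [BLVZ]. The $q$-skeleton of $X$ is Cohen–Macaulay of dimension $q$. By Quillen's fibre theorem [Qu, Theorem 9.1], a complex mapping to it with such preimages is $(q-1)$-connected. ∎

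## 3 Automorphisms of free abelian groups and free products

**Free abelian groups.** We begin with the general linear groups.

**Proposition 3.1.** *The cube $W\mapsto\mathrm{GL}(\mathbb Z^W)$ is sparse.*

*Proof.* For $s\in\{0,1,2\}^V$, put $V_a=s^{-1}(a)$. Let $H_s$ consist of the automorphisms of $\mathbb Z^V$ which fix the basis vectors $e_j$ for $j\in V_0\cup V_1$ and preserve $\mathbb Z^{V_1\cup V_2}$. Then
$$H_s\cong\mathrm{Hom}(\mathbb Z^{V_2},\mathbb Z^{V_1})\rtimes\mathrm{GL}(\mathbb Z^{V_2}),$$
so the faces of step 1 are $1$-acyclic by Lemma 2.6.

The complex of partial bases of $\mathbb Z^{V_1\cup V_2}$ is Cohen–Macaulay ([Ma]; see also [CP]). Hence so is the link $X$ of $\{e_j:j\in V_1\}$, which has dimension $|V_2|-1$. The group $H_s$ acts transitively on the ordered simplices of $X$ of each dimension. The stabiliser of $(e_j)_{j\in J}$, for $J\subset V_2$, is obtained by lowering the states of $J$ to $1$. So for a face of step 2 with largest group $H_s$ and directions $U$, the complex $L$ is the augmented chain complex of $X^U$, shifted by one. The face is $2$-acyclic by Lemma 2.7. Now apply Lemmas 2.5 and 2.4. ∎

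**A model for free products.** Let $B=(B_0,\dots,B_r)$ be finitely generated groups, possibly trivial, and let $m\geq0$. Let $\Pi$ be the groupoid on the objects $0,\dots,r$ freely generated by the group $B_i$ at $i$, an arrow from each $i\geq1$ to $0$, and $m$ loops at $0$. Let $\Phi(B;m)$ be the group of automorphisms of $\Pi$ which fix the objects and fix each $B_i$ pointwise. It is functorial in $B$.

If $B_0=1$ and $A=B_1*\dots*B_r*\mathbb F_m$, then
$$\Phi(B;m)=\{(\phi;g_1,\dots,g_r)\in\mathrm{Aut}(A)\times A^r:\ \phi(b)=g_ibg_i^{-1}\text{ for all }b\in B_i\},$$
with product $(\phi;g_i)(\phi';g_i')=(\phi\phi';\phi(g_i')g_i)$.

Let $\mathcal C$ be the following category. Its objects are finite connected graphs $Y$ (loops and multiple edges allowed) of first Betti number $m$, with distinct vertices labelled $0,\dots,r$ and all other vertices of valence at least three. Its morphisms are the label-preserving forest collapses and isomorphisms.

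Placing $B_i$ at the vertex $i$ makes $Y$ a graph of groups. Let $\Pi(Y)$ be its fundamental groupoid on the labelled vertices. If $h_i(Y)$ is the set of half-edges at $i$, then
$$\mathrm{Tw}(Y)=\prod_iB_i^{h_i(Y)}$$
acts on $\Pi(Y)$ by twisting the half-edges. A collapse $Y\to Y'$ gives maps $h_i(Y')\to h_i(Y)$: a half-edge is sent to the first half-edge of the path from $i$ which reaches it through the collapsed forest. This makes $\mathrm{Tw}$ a functor on $\mathcal C$. Let $\mathcal T$ be its Grothendieck construction.

A *marking* of $Y$ is an isomorphism $\Pi(Y)\to\Pi$ fixing the objects and the $B_i$. Marked graphs, with the morphisms of $\mathcal T$ that respect the markings, form a category $\mathcal S$. The group $\Phi(B;m)$ acts freely on $\mathcal S$ with quotient $\mathcal T$.

**Lemma 3.2.** *The category $\mathcal S$ is contractible, and*
$$B\Phi(B;m)\simeq B\mathcal T\simeq\operatorname*{hocolim}_{Y\in\mathcal C}B\mathrm{Tw}(Y),$$
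*naturally in $B$. This remains true if some of the labelled vertices with trivial group are required to be leaves.*

*Proof.* Suppose first that all the $B_i$ are non-trivial. Consider the minimal simplicial trees for $B_0*\dots*B_r*\mathbb F_m$ with trivial edge stabilisers, whose non-trivial vertex stabilisers are the conjugates of the $B_i$. An equivariant collapse between two such trees is unique if it exists, since it must match up the fixed points of these conjugates. It descends to a unique morphism of marked graphs. So taking Bass–Serre trees is an equivalence from $\mathcal S$ to the poset of these trees. This poset is the spine of the relative outer space of Guirardel and Levitt, which is contractible [GL1, GL2].

In general, choose for each $Y$ a marking which is defined over the trivial groups. This gives a functor $\mathcal T\to\Phi(B;m)$ which is natural in $B$. It is a retract of the corresponding functor for the groups $B_i\times\mathbb Z$, so it induces an equivalence of classifying spaces.

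Finally, a labelled vertex with trivial group which is not a leaf can be pulled off to the end of a new edge. This operation is functorial on $\mathcal S$, and collapsing the new edge is a natural transformation to the identity. So the smaller category is a deformation retract. ∎

**Supports.** Now let $\Gamma$ have vertex set $V$, and suppose that
$$A_\Gamma=B_1*\dots*B_r*\mathbb F(X),\qquad r+|X|\geq2,\tag{1}$$
where $X$ is a set of isolated vertices and each $B_i$ is generated by a non-empty set of vertices. Put $\Phi=\Phi(1,B_1,\dots,B_r;|X|)$. For $W\subset V$, let $\Phi_W$ consist of those $(\phi;g_i)$ for which $\phi(A_W)=A_W$, all $g_i$ lie in $A_W$, and $\phi$ conjugates each $x\in X\setminus W$ by an element of $A_W$.

**Proposition 3.3.** *The cube $W\mapsto\Phi_W$ is sparse.*

*Proof.* For $s\in\{0,1,2,3\}^V$, let $W$ consist of the elements of $X$ in state at least $2$ and the other vertices in state $3$. Define $\Phi_s$ like $\Phi_W$, except that for $x\in X$ in state $1$ we only require $\phi(x)\in A_WxA_W$. The coefficients of $x$ in these formulae are unique, so
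$$\Phi_s\cong\Phi(1,B_1\cap A_W,\dots,B_r\cap A_W,1,\dots,1;|X\cap W|).$$
Here there is one extra trivial group for each $x\in X$ in state $0$, and there are two for each $x\in X$ in state $1$. A face containing a direction in which the groups do not change is acyclic. So for steps 1 and 2 we may assume that the set $U$ of directions lies in $X$, and for step 3 that it lies in $V\setminus X$.

*Step 1.* The face has the form $J\mapsto(A_W)^J\rtimes H_\emptyset$, where the factor indexed by $x$ multiplies $x$ on the right. It is $1$-acyclic by Lemma 2.6.

*Step 2.* We adapt the argument for non-separating sphere systems in [Ha]. Let $H$ be the face, and let $\mathcal S$ be the category of marked graphs for $H_U$. For $Y\in\mathcal S$, let $E(Y)$ be the complex whose simplices are the sets of oriented edges, with distinct underlying edges, whose removal leaves $Y$ connected. This is the independence complex of a matroid of rank $b_1(Y)\geq|U|$, so it is Cohen–Macaulay [Bj].

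For $\emptyset\neq J\subset U$, let $\mathcal S_J$ be the category of marked graphs $Y$ together with a simplex of $E(Y)^U$ with domain $J$. Morphisms must preserve the chosen edges. Cutting these edges identifies $\mathcal S_J/H_U$ with the category $\mathcal T$ for $H_{U\setminus J}$, in which the $2|J|$ new vertices are required to be leaves. Gluing them back induces the inclusion $H_{U\setminus J}\to H_U$. Hence Lemma 3.2 gives $B\mathcal S_J\simeq H_U/H_{U\setminus J}$, compatibly with $J$.

The chosen edges lift uniquely along any collapse. Interchanging homotopy colimits therefore gives
$$\operatorname*{hocolim}_{J\neq\emptyset}H_U/H_{U\setminus J}\simeq\operatorname*{hocolim}_{Y\in\mathcal S^{op}}E(Y)^U.$$
If $|U|>2q$, the right-hand side is $(q-1)$-connected, by Lemma 2.7 and the contractibility of $\mathcal S$. So the face is $2$-acyclic.

*Step 3.* By Lemma 3.2, the cube of classifying spaces is the homotopy colimit over $Y$ of the cubes $B\mathrm{Tw}(Y)$. These come from Artin cubes whose labels have at most one element. Lemma 2.6, with coefficients pulled back from the largest group, shows that the face is $1$-acyclic.

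Since $1+2+1=4$, the result follows from Lemmas 2.5 and 2.4. ∎

The image of $\Phi$ in $\mathrm{Out}(A_\Gamma)$ is the *Fouxe-Rabinovitch group* of the decomposition (1).

**Corollary 3.4.** *The images of the $\Phi_W$ in $\mathrm{Out}(A_\Gamma)$ form a sparse cube.*

*Proof.* The kernel of $\Phi\to\mathrm{Out}(A_\Gamma)$ consists of the elements $(\mathrm{ad}_h;hz_i)$ with $z_i$ central in $B_i$. It is isomorphic to $A_\Gamma\times\prod_iZ(B_i)$. If such an element lies in $\Phi_W$, then $h\in A_WB_i$ for every $i$, and $h\in A_W\langle x\rangle$ for every $x\in X$. There are at least two factors, so $h\in A_W$, and then $z_i\in A_W$. Each centre $Z(B_i)$ is generated by vertices. Hence the kernels form an Artin cube, and Lemma 2.3(2) applies. ∎

## 4 Automorphisms of right-angled Artin groups

**Generators.** Let $\Gamma$ be any graph, with vertex set $V$. By Laurence [La], $\mathrm{Aut}(A_\Gamma)$ is generated by the graph automorphisms and the following *elementary automorphisms*:

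- inversions $u\mapsto u^{-1}$;
- transvections $u\mapsto uv$, where $u\leq v$ and $u\neq v$;
- partial conjugations, which conjugate a union $D$ of components of $\Gamma\setminus\mathrm{st}(v)$ by $v$.

We define their *supports* to be $\{u\}$, $\{u,v\}$ and $\{v\}$, respectively.

**Relative automorphism groups.** An outer automorphism *preserves* $\Omega\subset V$ if some representative maps $A_\Omega$ onto itself. It is *trivial on* $\Omega$ if some representative fixes $A_\Omega$ pointwise. For elementary automorphisms these conditions are explicit [DW, Lemma 2.2]. An inversion or transvection is trivial on $\Omega$ exactly when $u\notin\Omega$. A partial conjugation is trivial on $\Omega$ exactly when $\Omega\setminus\mathrm{st}(v)$ lies in $D$ or is disjoint from $D$. In each case, $\Omega$ is preserved exactly when the automorphism is trivial on $\Omega$ or has support in $\Omega$.

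A *relative automorphism group* is the subgroup $G\leq\mathrm{Out}^0(A_\Gamma)$ of elements which preserve every member of a family $\mathcal G$ of subgraphs and are trivial on every member of a family $\mathcal H$. A subgraph is *invariant* if all of $G$ preserves it.

**Theorem 4.1** (Day–Wade [DW, Theorems D and E, and §5]). *Let $G$ be a relative automorphism group.*

1. *$G$ is generated by the elementary automorphisms it contains, and it is of type VF.*
2. *If $\Omega$ is invariant, then the kernel and the image of the restriction $G\to\mathrm{Out}(A_\Omega)$ are relative automorphism groups.*
3. *Suppose that $G$ is trivial on every proper invariant subgraph. Then $G$ is the Fouxe-Rabinovitch group of a decomposition (1), or $G$ is free abelian, or the centre of $A_\Gamma$ is a non-trivial proper subgroup, or $\Gamma$ is complete.*

It follows from (1) and the criterion above that an intersection of invariant subgraphs is invariant.

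For $W\subset V$, let $G_W\leq G$ consist of the elements which preserve $V\setminus\{x\}$ and are trivial on $\{x\}$, for every $x\notin W$. This is again a relative automorphism group. It is therefore generated by the elementary automorphisms in $G$ with support in $W$.

**Lemma 4.2.** *Let $N$ and $Q$ be the kernel and image of the restriction to an invariant subgraph $\Omega$. Then $1\to N_W\to G_W\to Q_{W\cap\Omega}\to1$ is exact for every $W$.*

*Proof.* We have $N_W=N\cap G_W$ by definition, and the generators of $G_W$ restrict into $Q_{W\cap\Omega}$. It remains to lift each elementary automorphism in $Q$ to one in $G$ with the same support. Day and Wade construct such lifts in their proof of Theorem 4.1(2); we include an argument.

If the inversion of $u$ is not in $G$, then $u$ lies in a member of $\mathcal H$, and the inversion is not in $Q$ either. Next, write $u\preceq v$ if $u=v$ or the transvection $u\mapsto uv$ is in $G$. This relation is transitive, so $G$ preserves the span of $\{v:u\preceq v\}$ in $H_1(A_\Gamma)$. Hence every transvection in $Q$ is also in $G$.

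Now let $Q$ contain the partial conjugation of $D\subset\Omega$ by $v$. Choose a representative $\psi$ of an element of $G$ which restricts to it. Consider the equivalence relation on $V\setminus\mathrm{st}(v)$ generated by lying in a common invariant subgraph that does not contain $v$.

Adjacent vertices $u,u'\notin\mathrm{st}(v)$ are equivalent. To see this, let $E=\{w:w\geq u\text{ or }w\geq u'\}$. This set does not contain $v$, and it is preserved by transvections. If $z\notin E$, then some $y\in\mathrm{lk}(u)$ lies outside $\mathrm{st}(z)$, and $y$ lies in the star of every $w\geq u$. The same holds for $u'$. Moreover, any $w\geq u$ and $w'\geq u'$ are equal or adjacent, unless $w\geq u'$ as well. So $E\setminus\mathrm{st}(z)$ lies in one component of $\Gamma\setminus\mathrm{st}(z)$, and $E$ is invariant.

Subgraphs of members of $\mathcal H$ are also invariant. Thus conjugating any union of equivalence classes by $v$ defines an element of $G$. It suffices to show that $D$ does not separate equivalent vertices of $\Omega$.

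Let $\epsilon:A_\Gamma\to\mathbb Z$ be the exponent sum of $v$. Retracting onto the free group $\langle u,v\rangle$ shows that
$$u\notin\mathrm{st}(v)\ \text{ and }\ kuk^{-1}\in A_{V\setminus\{v\}}\quad\Longrightarrow\quad\epsilon(k)=0.\tag{2}$$
For each invariant $E$ not containing $v$, choose $h_E$ with $\psi(A_E)=h_EA_Eh_E^{-1}$. If $E\cap E'$ contains a vertex outside $\mathrm{st}(v)$, then (2) gives $\epsilon(h_E)=\epsilon(h_{E\cap E'})=\epsilon(h_{E'})$. If $E$ contains $u\in\Omega\setminus\mathrm{st}(v)$, then (2) shows that $\epsilon(h_E)$ is $1$ for $u\in D$ and $0$ otherwise. Following a chain of such subgraphs proves the claim. ∎

**Theorem 4.3.** *For every relative automorphism group $G$, the cube $W\mapsto G_W$ is sparse.*

*Proof.* We use induction on $|V|$, and then on the number of subgraphs on which $G$ is not trivial. We may assume that $G\neq1$. If $G$ is not trivial on some proper invariant subgraph, the result follows from Lemmas 4.2 and 2.3(1). Otherwise we are in one of the four cases of Theorem 4.1(3).

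*Fouxe-Rabinovitch groups.* The image of $\Phi_W$ lies in $G_W$. It also contains the generators of $G_W$, since a partial conjugation in $G$ restricts on each $B_i$ to the identity or to conjugation by its acting letter. So Corollary 3.4 applies.

*Free abelian groups.* Here $G$ contains no inversions. Every vertex therefore lies in a member of $\mathcal H$, so there are no transvections either. Each element of $G$ has the form $x\mapsto g_xxg_x^{-1}$. For fixed $v$, record the exponent sums of $v$ in the $g_x$, for $x\notin\mathrm{st}(v)$, up to a common additive constant. This is a homomorphism which is injective on $G_{\{v\}}$ and zero on $G_{\{w\}}$ for $w\neq v$. Hence $G_W=\bigoplus_{v\in W}G_{\{v\}}$, which is an Artin cube.

*Non-trivial proper centre.* The set $Z$ of central vertices is invariant, so $G$ is trivial on it. The transvections $u\mapsto uz$ in $G$ with $z\in Z$ form a basis of a free abelian normal subgroup $N$. The other generators have support outside $Z$, and they generate the subgroup $G'$ preserving $V\setminus Z$. Comparing generators gives $G_W=N_W\rtimes G'_W$, where $N$ is the Artin cube labelled by supports. Restriction to $V\setminus Z$ is injective on $G'$. So the cube of $G'$ is sparse, by Lemma 4.2 and induction, and Lemma 2.3(1) applies.

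*Complete graphs.* Let $X$ be the set of vertices that lie in no proper invariant subgraph. Then $G$ fixes the other vertices. For $u\in X$, the invariant set $\{v:u\preceq v\}$ is all of $V$, and $G$ contains the inversion of $u$. Hence
$$G_W=\mathrm{Hom}(\mathbb Z^{X\cap W},\mathbb Z^{W\setminus X})\rtimes\mathrm{GL}(\mathbb Z^{X\cap W}).$$
The first factor is an Artin cube, so Proposition 3.1 and Lemma 2.3(1) finish the proof. ∎

**Passing to automorphisms.** Add an isolated vertex $b$ to $\Gamma$. Extension by the identity embeds $\mathrm{Aut}^0(A_\Gamma)$ in $\mathrm{Out}^0(A_\Gamma*\langle b\rangle)$. Its image lies in the relative automorphism group $G$ which preserves $V$ and is trivial on $\{b\}$. For $W\subset V$, the subgroup $\mathrm{Aut}_W$ maps into $G_W$, and its image contains all the generators. So $\mathrm{Aut}_W\cong G_W$.

Let $I_W\lhd\mathrm{Aut}_W$ be the group of conjugations by elements of $A_W$. It is the right-angled Artin group on the vertices of $W$ that are not central in $A_\Gamma$.

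*Proof of Theorem B.* The cube $W\mapsto\mathrm{Aut}_W$ is sparse by Theorem 4.3, and so is $W\mapsto\mathrm{Aut}_W/I_W$ by Lemma 2.3(2). In either case, tensor a sparse resolution with a coefficient module $M$ for the largest group. The result is a diagram of complexes that is naturally quasi-isomorphic to the diagram of bar complexes with coefficients in $M$. In degree $q$ it is a sum of diagrams with value $M$ on the sets containing some $U$, where $|U|\leq4q$, and value zero elsewhere.

The homotopy colimit of such a diagram over $\{W:|W|\leq d\}$ is $M$ if $|U|\leq d$, and zero otherwise. For $d=4(i+1)$ we therefore obtain a subcomplex of the value at $V$ which contains everything in degrees $\leq i+1$. ∎

## 5 Homological stability along FI-graphs

### 5.1 A general framework

On sufficiently large sets, a finitely generated FI-set is a finite disjoint union of FI-sets $\mathrm{Inj}([k],-)/H$ with $H\leq\Sigma_k$ [RSW, Theorem A]. Each element then has a set of *indices*, namely the image of the injection.

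Let $\Gamma_\bullet$ be a finitely generated FI-graph, with vertex sets $V_S$. There are finitely many orbit types of pairs of vertices, and a type which is an edge remains one as $n$ grows. After changing finitely many of the $\Gamma_n$, we may therefore assume that $V_S$ has the above form for all $S$, and that injections induce embeddings of full subgraphs.

The group $\mathrm{Aut}(\Gamma_n)$ can be much larger than $\Sigma_n$. We control it by a counting argument of the kind used for polynomial sequences of graphs in [HJ].

**Lemma 5.1.** *Let $\mathbf u$ and $\mathbf u'$ be tuples of vertices of $\Gamma_m$. If they lie in the same $\mathrm{Aut}(\Gamma_n)$-orbit for infinitely many $n$, then they do so for all $n\geq m$.*

*Proof.* Let $F$ be a finite graph with a tuple $\mathbf f$ of vertices. Sort the full embeddings $(F,\mathbf f)\to(\Gamma_n,\mathbf u)$ by the set of indices outside $[m]$ that they use. Their number is then a finite sum $\sum_sa_s\binom{n-m}s$, with $a_s$ independent of $n$, for all $n\geq m$. By hypothesis, the polynomials for $\mathbf u$ and $\mathbf u'$ agree infinitely often, so they are equal. For a given $n$, take $(F,\mathbf f)=(\Gamma_n,\mathbf u)$. We obtain an embedding $(\Gamma_n,\mathbf u)\to(\Gamma_n,\mathbf u')$, which must be an automorphism. ∎

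**Definition 5.2.** A *uniform complex* consists of the following data, given for all sufficiently large sets $S$:

- a finitely generated FI-set $X$, with an FI-invariant function $\ell:X\to\mathbb Z$;
- for each $x\in X_S$, a rational chain complex $E_x$ with finite-dimensional homology in each degree, together with isomorphisms $E_x\to E_{f(x)}$ which are functorial in the injection $f$;
- a differential on $T_S=\bigoplus_{x\in X_S}E_x$, whose components $E_x\to E_y$ commute with these isomorphisms.

We require that the diagonal components be the given differentials, and that the other components vanish unless $\ell(y)<\ell(x)$.

The inclusions $T_m\to T_n$ need not be chain maps.

**Lemma 5.3.** *Let $T$ be a uniform complex. Suppose that the $\Sigma_n$-action on $T_n$ factors through a finite group $P_n$, which acts by chain maps permuting the summands and preserving $\ell$. Suppose also that, for every sufficiently large $m$, the kernel of $T_m\to(T_n)_{P_n}$ is eventually independent of $n$. Then $\dim H_i((T_n)_{P_n})$ is eventually constant.*

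*Proof.* Choose $m$ so large that $X_m$ meets every orbit. For large $n$, the graded spaces $(T_n)_{P_n}$ are then all the same quotient $\overline T$ of $T_m$.

Let $e\in T_m$, and write its differential in $T_n$ as $\sum_R\partial_Re$. Here $\partial_Re$ collects the components at those $y$ whose set of indices outside $[m]$ is $R$. Permutations fixing $[m]$ fix $e$. So the class of $\partial_Re$ in $\overline T$ depends only on $e$ and $s=|R|$, and it vanishes for $s$ beyond a fixed bound. Call this class $\partial_se$. The differential of $(T_n)_{P_n}$ is then
$$\sum_s\binom{n-m}s\partial_s.$$
Since this holds for all large $n$, each $\partial_s$ descends to $\overline T$. Replacing $n$ by a variable $t$ gives a differential on the free $\mathbb Q[t]$-module $\overline T[t]$.

Filter $\overline T[t]$ by $\ell$. The filtration is finite, and on the graded pieces the differential is independent of $t$. Their homology is finitely generated over $\mathbb Q[t]$ in each degree, so the same is true of $\overline T[t]$. By the universal coefficient theorem, $\dim H_i(\overline T[t]/(t-n))$ equals the rank of $H_i(\overline T[t])$ for all but finitely many $n$. ∎

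### 5.2 A model built from bounded data

We return to a single graph $\Gamma$. The group $\mathrm{Aut}_W$ is large when the stars of the vertices of $W$ cut $\Gamma$ into many pieces, so we approximate it by smaller quotients.

A *$W$-component* is a set $C\subset V$ which is a component of $\Gamma\setminus\mathrm{st}(v)$ for some $v\in W$. Let $M(C)$ be the set of all such $v\in W$. We call $C$ *remote* if $C\cap W=\emptyset$. In that case, conjugating $C$ by elements of $A_{M(C)}$ gives a subgroup $K_C\cong A_{M(C)}$ of $\mathrm{Aut}_W$.

A family $\mathcal U$ of $W$-components is *closed* if it contains all those that are not remote, and contains every $W$-component that contains one of its members.

**Lemma 5.4.** *The kernel $K_W$ of $\mathrm{Aut}_W\to\mathrm{Aut}(A_W)$ is the direct product of the $K_C$ over the remote $W$-components. If $\mathcal U$ is closed, then $N_{\mathcal U}=\prod_{C\notin\mathcal U}K_C$ is normal in $\mathrm{Aut}_W$.*

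*Proof.* The kernel corresponds to the subgroup of $G_W$ which is trivial on $W\cup\{b\}$. By Theorem 4.1(1), it is generated by the $K_C$.

Let $C\neq D$ be remote components which meet, and let $v\in M(C)$ and $w\in M(D)$. Then $v\neq w$, and we claim that they are adjacent. Otherwise $C$ is disjoint from $\mathrm{st}(w)$, because $w\notin C$. As $C$ is connected, this gives $C\subset D$. By symmetry $C=D$, a contradiction.

It follows that the $K_C$ commute with one another. The element with coordinates $(h_C)$ conjugates a vertex $x$ by $\prod_{C\ni x}h_C$. The sets $M(C)$ occurring in this product are disjoint from one another and from $\mathrm{st}(x)$, and the centraliser of $x$ is $A_{\mathrm{st}(x)}$. So $x$ is fixed exactly when $h_C=1$ for all $C\ni x$. In particular, the product is direct.

An element of $K_W$ which fixes $x$ fixes $A_{W\cup\{x\}}$ pointwise, and $\mathrm{Aut}_W$ maps this subgroup onto itself. Hence every conjugate of an element of $K_C$ fixes all the vertices outside $C$. It therefore lies in $\prod_{D\subset C}K_D$, which proves normality. ∎

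To treat $\mathrm{Aut}$, let $C(W,\mathcal U)$ be the rational bar complex of $\mathrm{Aut}_W/N_{\mathcal U}$. To treat $\mathrm{Out}$, note that $K_W$ centralises $I_W$, so that $I_W\to\mathrm{Aut}_W/N_{\mathcal U}$ is a crossed module. Its nerve is a simplicial group, which in degree $p$ is a split extension of $\mathrm{Aut}_W/N_{\mathcal U}$ by $I_W^p$. In this case, let $C(W,\mathcal U)$ be the total complex of the rational bar complexes of these groups.

Write $C(W)$ when $\mathcal U$ consists of all the $W$-components. This complex computes the homology of $\mathrm{Aut}_W$ or of $\mathrm{Aut}_W/I_W$, respectively. The groups $\mathrm{Aut}_W$, $N_{\mathcal U}$ and $I_W$ are of type $FP_\infty$, and hence so is $\mathrm{Aut}_W/N_{\mathcal U}$. Thus every $C(W,\mathcal U)$ has finite-dimensional homology in each degree.

Fix $i$, and put $d=4(i+1)$ and $e=d^2+di$. For $|W|\leq d$, let $\mathcal P_W$ be the poset of closed families with at most $e$ members, with arrows from larger to smaller families. If $W\subset W'$, keeping only the $W$-components gives a map $\mathcal P_{W'}\to\mathcal P_W$, $\mathcal U'\mapsto\mathcal U$, and we have $N_{\mathcal U}\leq N_{\mathcal U'}$. We can therefore form
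$$T(\Gamma)=\operatorname*{hocolim}_{|W|\leq d}\ \operatorname*{holim}_{\mathcal U\in\mathcal P_W}C(W,\mathcal U),$$
using normalised Bousfield–Kan complexes. The group $\mathrm{Aut}(\Gamma)$ acts on it.

**Proposition 5.5.** *There is an $\mathrm{Aut}(\Gamma)$-equivariant isomorphism between $H_i(T(\Gamma))$ and $H_i(\mathrm{Aut}^0(A_\Gamma);\mathbb Q)$, respectively $H_i(\mathrm{Out}^0(A_\Gamma);\mathbb Q)$.*

*Proof.* By Theorem B, it suffices to show that the fibre of $C(W)\to\operatorname{holim}_{\mathcal U}C(W,\mathcal U)$ has no homology in degrees $\leq i$. In each simplicial degree, $K_W/N_{\mathcal U}$ is a normal subgroup whose quotient does not depend on $\mathcal U$. Taking homotopy orbits for this quotient commutes with finite homotopy limits and preserves connectivity. So it is enough to prove the same statement for the chains on the groups $K_W/N_{\mathcal U}$.

By the Künneth theorem,
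$$H_*(K_W/N_{\mathcal U};\mathbb Q)=\bigoplus_{\mathcal A\subset\mathcal U}\ \bigotimes_{C\in\mathcal A}\widetilde H_*(K_C;\mathbb Q),$$
where $\mathcal A$ ranges over sets of remote components, and the maps in the diagram are the projections. The summand for $\mathcal A$ is present exactly when $\mathcal U$ contains the closed family $\overline{\mathcal A}$ generated by $\mathcal A$. It is therefore coinduced from the object $\overline{\mathcal A}$ if $|\overline{\mathcal A}|\leq e$, and zero otherwise.

Hence the higher limits vanish, and the homology of the fibre is the sum of the summands with $|\overline{\mathcal A}|>e$. At most $d^2$ components are not remote, and each component lies in at most $d$ components. So $|\overline{\mathcal A}|\leq d^2+d|\mathcal A|$. The summands in the fibre thus have $|\mathcal A|>i$, and they lie in degrees greater than $i$. ∎

### 5.3 Proof of the main result

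**Lemma 5.6.** *The complexes $T_S=T(\Gamma_S)$ form a uniform complex.*

*Proof.* Consider the following statements about vertices of $\Gamma_S$:

- $v$ is central;
- $u\leq v$;
- $x$ and $y$ lie in the same component of $\Gamma_S\setminus\mathrm{st}(v)$.

Their truth is monotone in $S$, and there are finitely many orbit types of triples. So once $S$ is large, enlarging it changes none of them. The statement that the component of $x$ for $v$ is contained in the component of $y$ for $w$ is then monotone as well, and so it too is eventually unchanged.

Let $X_S$ be the set of pairs of chains
$$x=(W_0\subsetneq\dots\subsetneq W_a;\ \mathcal U_0\supsetneq\dots\supsetneq\mathcal U_c),\qquad|W_a|\leq d,\quad\mathcal U_j\in\mathcal P_{W_0}.$$
By the previous paragraph, the $X_S$ form an FI-set for large $S$. It is finitely generated, because $x$ can be specified by a bounded number of vertices. We have $T_S=\bigoplus_xE_x$, where $E_x$ is $C(W_0,\mathcal U_c)$ shifted by $\ell(x)=a-c$. The Bousfield–Kan differentials lower $\ell$.

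Let $S\subset S'$ be large and $W\subset V_S$. Restriction from $A_{\Gamma_{S'}}$ to $A_{\Gamma_S}$ gives a homomorphism between the corresponding groups $\mathrm{Aut}_W$. It is surjective, since all the generators lift. The two groups thus have the same image in $\mathrm{Aut}(A_W)$. If the closed family $\mathcal U$ is defined over $S$, then by Lemma 5.4 they also have the same $K_W/N_{\mathcal U}$. So restriction is an isomorphism on $\mathrm{Aut}_W/N_{\mathcal U}$. It is also an isomorphism on $I_W$. The inverses of these isomorphisms give the maps $E_x\to E_{f(x)}$. They commute with the inclusions and quotient maps that define the differential. ∎

*Proof of Theorem A.* (1) By Laurence's theorem and Proposition 5.5, the group in question is $H_i((T_n)_{P_n})$ with $P_n=\mathrm{Aut}(\Gamma_n)$. We check the hypothesis of Lemma 5.3.

The kernel of $T_m\to(T_n)_{P_n}$ is spanned by the elements $z-\sigma z$ with $\sigma\in P_n$, $z\in E_x$ and $x,\sigma x\in X_m$. We may compose $\sigma$ with a permutation of $[n]$ fixing $[m]$ without changing $\sigma z$. So we may assume that $\sigma(V_m)\subset V_{m'}$, for some $m'$ depending only on $m$.

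The groups defining $E_x$ are generated by conjugations by vertices of $W_0$, inversions and transvections supported in $W_0$, and partial conjugations of members of $\mathcal U_c$. Each of these is specified by vertices in $V_m$. Hence $\sigma x$ and the map $E_x\to E_{\sigma x}$ depend only on the restriction $\sigma:V_m\to V_{m'}$. There are finitely many such maps. By Lemma 5.1, the set of those which extend to an automorphism of $\Gamma_n$ is eventually independent of $n$. So the kernel is eventually independent of $n$, and Lemma 5.3 applies.

(2) For a partition $\lambda$ of $k$, let $M^\lambda_n=\mathbb Q[\mathrm{Inj}([k],[n])/\Sigma_\lambda]$, where $\Sigma_\lambda\leq\Sigma_k$ is the Young subgroup. Then $T\otimes M^\lambda$ is a uniform complex. The hypothesis of Lemma 5.3 holds for $P_n=\Sigma_n$, since as above all the relations already come from $\Sigma_{2m}$. So the dimension of $(H_i(T_n)\otimes M_n^\lambda)_{\Sigma_n}$ is eventually constant for each $\lambda$.

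For a fixed large $m$, the representation $T_n$ is generated by $T_m$, on which $\Sigma_{n-m}$ acts trivially. Thus only the irreducibles indexed by partitions $(n-|\lambda|,\lambda)$ with $|\lambda|\leq m$ occur in $H_i(T_n)$. By Young's rule, the matrix of their multiplicities in the $M^\lambda_n$ is unitriangular, and independent of $n$ for large $n$. Hence their multiplicities in $H_i(T_n)$ are eventually constant. ∎

## 6 Failure of stability with finite coefficients

Let $\Gamma_n$ have vertices $w$, $l_a$ and $x_{a,j}$, for $a\in\mathbb Z/5$ and $j\in[n]$. Join $w$ to every $l_a$, join $l_a$ to every $x_{a,j}$, and join $x_{a,j}$ to $x_{a+1,j}$. Thus $\Gamma_n$ consists of $n$ pentagons attached to the five leaves of a star. Let $D$ be the dihedral group of order $10$.

**Proposition 6.1.** *For $n\geq5$ and $R=\mathbb Z[1/2]$, the group $O_n=\mathrm{Out}(A_{\Gamma_n})$ satisfies*
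$$\begin{aligned}H_1(O_n;\mathbb Z)&\cong(\mathbb Z/2)^5\oplus\mathbb Z/\gcd(2,n),\\H_2(O_n;R)&\cong H_2(D\times\Sigma_n;R),\\H_3(O_n;R)&\cong H_3(D\times\Sigma_n;R)\oplus R/nR.\end{aligned}$$

*Proof.* No link lies in the star of another vertex, so there are no transvections. The complement of $\mathrm{st}(w)$ consists of the $n$ pentagons, and the complement of every other star is connected. The three kinds of vertices have different valences, and it follows that $\mathrm{Aut}(\Gamma_n)=D\times\Sigma_n$. By Laurence's theorem,
$$O_n=L\rtimes\big((\mathbb Z/2)^{V_n}\rtimes(D\times\Sigma_n)\big),\qquad L=\mathbb Z^n/\mathbb Z(1,\dots,1),$$
where $L$ is generated by the partial conjugations by $w$. The inversion of $w$ acts on $L$ by $-1$, the group $\Sigma_n$ permutes the coordinates, and $D$ and the other inversions act trivially. The coinvariants of $L$ are $\mathbb Z/\gcd(2,n)$. There are three orbits of vertices, so the finite factor has abelianisation $(\mathbb Z/2)^5$. This gives $H_1$.

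The group $H_q(L\rtimes(\mathbb Z/2)^{V_n};R)$ is $\Lambda^qL\otimes R$ for even $q$, and zero for odd $q$. The extension with quotient $D\times\Sigma_n$ splits, so no differential leaves the bottom row of its spectral sequence. Since $H_1(D;R)=0$, we obtain
$$H_j(O_n;R)\cong H_j(D\times\Sigma_n;R)\oplus H_{j-2}(\Sigma_n;\Lambda^2L\otimes R)\qquad(j=2,3).$$
Wedging with $(1,\dots,1)$ gives an exact sequence $0\to L\to\Lambda^2\mathbb Z^n\to\Lambda^2L\to0$. The middle term is induced from the representation $\mathrm{sgn}\otimes1$ of $\Sigma_2\times\Sigma_{n-2}$, so its homology vanishes once $2$ is inverted. Hence $H_0(\Sigma_n;\Lambda^2L\otimes R)=0$, and
$$H_1(\Sigma_n;\Lambda^2L\otimes R)\cong H_0(\Sigma_n;L\otimes R)=R/nR.\qquad∎$$

*Proof of Theorem C.* In each degree, the homology of $D\times\Sigma_n$ is eventually independent of $n$, by Nakaoka [Na]. The theorem follows from Proposition 6.1 and the universal coefficient theorem. ∎

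## References

[Bj] A. Björner, The homology and shellability of matroids and geometric lattices, in *Matroid Applications*, Cambridge Univ. Press, 1992.

[BLVZ] A. Björner, L. Lovász, S. Vrećica and R. Živaljević, Chessboard complexes and matching complexes, *J. London Math. Soc.* 49 (1994).

[Br] B. Brück, Between buildings and free factor complexes: a Cohen–Macaulay complex for Out(RAAGs), arXiv:1906.05606.

[CDG] G. Collinet, A. Djament and J. Griffin, Stabilité homologique pour les groupes d'automorphismes des produits libres, *Int. Math. Res. Not.* (2013).

[CE] T. Church and J. Ellenberg, Homology of FI-modules, *Geom. Topol.* 21 (2017).

[CF] T. Church and B. Farb, Representation theory and homological stability, *Adv. Math.* 245 (2013).

[CP] T. Church and A. Putman, The codimension-one cohomology of $\mathrm{SL}_n\mathbb Z$, *Geom. Topol.* 21 (2017).

[CV] R. Charney and K. Vogtmann, Automorphism groups of right-angled Artin groups, in *Guido's Book of Conjectures*, 2008.

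[De] P. Deligne, La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel, in *Algebraic Groups and Homogeneous Spaces*, 2007.

[DW] M. Day and R. Wade, Relative automorphism groups of right-angled Artin groups, *J. Topol.* 12 (2019); arXiv:1712.01583.

[GL1] V. Guirardel and G. Levitt, The outer space of a free product, *Proc. London Math. Soc.* 94 (2007).

[GL2] V. Guirardel and G. Levitt, Deformation spaces of trees, *Groups Geom. Dyn.* 1 (2007).

[GW] G. Gandini and N. Wahl, Homological stability for automorphism groups of RAAGs, *Algebr. Geom. Topol.* 16 (2016).

[Ha] A. Hatcher, Homological stability for automorphism groups of free groups, *Comment. Math. Helv.* 70 (1995).

[HJ] P. de la Harpe and F. Jaeger, Chromatic invariants for finite graphs: theme and polynomial variations, *Linear Algebra Appl.* 226–228 (1995).

[HV1] A. Hatcher and K. Vogtmann, Cerf theory for graphs, *J. London Math. Soc.* 58 (1998).

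[HV2] A. Hatcher and K. Vogtmann, Homology stability for outer automorphism groups of free groups, *Algebr. Geom. Topol.* 4 (2004); erratum, with N. Wahl, 6 (2006).

[HW] A. Hatcher and N. Wahl, Stabilization for mapping class groups of 3-manifolds, *Duke Math. J.* 155 (2010).

[La] M. Laurence, A generating set for the automorphism group of a graph group, *J. London Math. Soc.* 52 (1995).

[Ma] H. Maazen, *Homology stability for the general linear group*, thesis, Utrecht, 1979.

[Na] M. Nakaoka, Decomposition theorem for homology groups of symmetric groups, *Ann. of Math.* 71 (1960).

[Qu] D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, *Adv. Math.* 28 (1978).

[RSW] E. Ramos, D. Speyer and G. White, FI-sets with relations, arXiv:1804.04238.

[RW] E. Ramos and G. White, Families of nested graphs with compatible symmetric-group actions, arXiv:1711.07456.

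[Sz] M. Szymik, Twisted homological stability for extensions and automorphism groups of free nilpotent groups, *J. K-Theory* 14 (2014).

[Ze] T. Zeman, Homological stability for quotients of mapping class groups of surfaces by the Johnson subgroups, arXiv:1704.01176.
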